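\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\X}{\mathbf X}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\MT}{{\smash{\underset{\raise.375ex\hbox{$\smash\sim$}}{\mathbf M}}\vphantom{\underline{\mathbf M}}}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\IScP}{\mathbb{IS}_{\mathrm c}\mathbb P^+}
\newcommand{\Au}{\mathbf{Au}}
\newcommand{\Act}{\mathbf{Act}}
\newcommand{\Ev}[1]{\textup{(Ev$_{#1}$)}}
\newcommand{\Fu}[1]{\textup{(Full$_{#1}$)}}
\newcommand{\St}{\textup{(Str)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lett}{lt}
\renewcommand{\leq}{\leqslant}
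\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Full dualities, strong dualities and finite bases]{Full dualities without strong dualities, strong dualities without finite bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns what a natural duality for a finite algebra does, and does not, guarantee. Finite lattice-based algebras, bilattices among them, have strong dualities and finite equational bases. Two long-standing questions ask whether such benefits are automatic. Is every fully dualisable algebra strongly dualisable? Is every dualisable algebra finitely based? We answer both in the negative. We show that a fully dualisable algebra is strongly dualisable exactly when no algebra in its quasivariety has a proper dense subalgebra. By means of a product representation we then build a $48$-element algebra which is fully dualised by an alter ego of finite type but has no strong duality at all. Next we prove that the automatic algebra of a finite group is dualisable if and only if the group is. This yields a $13$-element groupoid which is dualisable and inherently non-finitely based. Finally we obtain a $42$-element inherently non-finitely based algebra which is strongly dualisable.
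\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A natural duality represents the algebras in the quasivariety generated by a finite algebra $\M$ as algebras of continuous structure-preserving maps. Such dualities come in three grades. A \emph{duality} provides the representation. A \emph{full duality} also identifies the dual category. A \emph{strong duality} is a full duality in which the dualising structure is injective, so that embeddings of dual spaces correspond to surjections of algebras. For the lattice-based algebras which arise in logic these distinctions cause no trouble. Every finite lattice-based algebra is strongly dualisable \cite[Section~3.3]{CD98} and, if its signature is finite, it has a finite basis for its identities \cite{Bak}. Two questions about how much of this persists in general have accompanied the development of the theory.

The first grew out of the Full versus Strong Problem, which goes back to the founding paper of Davey and Werner \cite{DW}. Hyndman and Willard \cite{HW} found a dualisable algebra which is not fully dualisable. Davey, Haviar and Willard \cite{DHW} separated full from strong dualities at the finite level, and Clark, Davey and Willard \cite{CDW} then produced a full duality which is not strong. However their algebra is quasi-primal, and so has a strong duality too. The problem therefore survived in its form for algebras: \emph{is every fully dualisable algebra strongly dualisable?} The answer is positive, for example, for graph algebras and flat graph algebras \cite{LMW} and for three-element unary algebras \cite{PD}. The general theory of full dualities is developed in \cite{DPWlat,DPWnew}.

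The second question was posed by Davey, Idziak, Lampe and McNulty \cite{DILM}, who had shown that a finite graph algebra is dualisable precisely when it is finitely based: \emph{is every dualisable algebra of finite signature finitely based?} Bentz, Davey, Pitkethly and Willard \cite{BDPW} took this up for automatic algebras, a standard source of algebras with no finite basis. All the dualisable examples they found are finitely based, and the four non-finitely based examples they tested are non-dualisable.

To the best of our knowledge both questions have remained open. We show that both have negative answers.

Our point of departure is the work of Cabrer and Priestley \cite{CPprod,CPnat}, who combined product representations with natural dualities in order to study bilattice-based varieties. Their Duality Transfer Theorem applies to product algebras whose coordinates can be both merged and interchanged. Such an algebra generates a class equivalent to the base class, and inherits its dualities. We keep only the merging of coordinates. The factors may then be different sets, and the operations can pass information between them in one direction only. This gives enough freedom to design algebras with new behaviour, while their homomorphisms can still be listed explicitly. The construction is recalled in Section~\ref{sec:prod}.

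The task differs from that in \cite{DHW,CDW}. There a strong duality was available and one had to weaken it without losing fullness. We must prove fullness with no strong duality to start from. Section~\ref{sec:dual} supplies a criterion for doing this. It also contains the Density Theorem (Theorem~\ref{thm:density}), which identifies proper dense subalgebras as the only obstruction to passing from full to strong dualisability. In Section~\ref{sec:full} we present a $48$-element algebra which is fully dualisable, via an alter ego of finite type, but is not strongly dualisable (Theorem~\ref{thm:full}).

Section~\ref{sec:auto} turns to finite bases. We prove that the automatic algebra of a finite group $G$ is dualisable exactly when $G$ is, and that it is inherently non-finitely based whenever $G$ is not nilpotent. The symmetric group $S_3$ gives a $13$-element groupoid with both properties (Theorem~\ref{thm:auto}). In Section~\ref{sec:act} we return to product representations and show that even a strong duality does not force a finite basis (Theorem~\ref{thm:strongINFB}).

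\section{Product representation for many-sorted algebras recalled}\label{sec:prod}

Let $\A$ be a many-sorted algebra with sorts $A_1,\dots,A_m$. All sorts, including those of subalgebras, are required to be non-empty. We define an ordinary algebra $\PP(\A)$ on $A_1\times\dots\times A_m$. It has the $m$-ary merging operation
\[
\mu(u^1,\dots,u^m)=(u^1_1,\dots,u^m_m).
\]
In addition, for each operation $f\colon A_{i_1}\times\dots\times A_{i_n}\to A_j$ of $\A$, it has an $(n+1)$-ary operation $\hat f$. The element $\hat f(u^0,u^1,\dots,u^n)$ is obtained from $u^0$ by replacing its $j$th coordinate by $f(u^1_{i_1},\dots,u^n_{i_n})$.

The operation $\mu$ plays the part of condition (M) in \cite{CPprod,CPnat}; there is no counterpart to the interchange condition (P). The construction and the following facts are well known; see \cite{Barr,MRS}.

\begin{prop}\label{prop:prod}
Let $\A$ and $\B$ be $m$-sorted algebras of the same signature.
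\begin{enumerate}
\item[(a)] $\PP(\B^I)\cong\PP(\B)^I$, and the subalgebras of $\PP(\B)$ are the algebras $\PP(\mathbf C)$ with $\mathbf C\leq\B$.
\item[(b)] The homomorphisms $\PP(\A)\to\PP(\B)$ are the maps $h_1\times\dots\times h_m$, where $(h_1,\dots,h_m)$ is a homomorphism $\A\to\B$.
\item[(c)] Each coordinate of the function induced on $\PP(\A)$ by a term is given by an $m$-sorted term, independent of $\A$, in the coordinates of the arguments.
\end{enumerate}
\end{prop}

\begin{proof}
The isomorphism in (a) regroups coordinates. A subset closed under $\mu$ is the product of its projections, and a map preserving $\mu$ acts coordinatewise. Such a subset is closed under $\hat f$ exactly when its projections are closed under $f$, and likewise for maps. Part (c) follows by induction on terms.
\end{proof}

Thus when $\M=\PP(\N)$ we may work with subalgebras $\A$ of powers of $\N$, and homomorphisms $\A\to\N$, in place of members of $\ISP(\M)$ and their homomorphisms into $\M$. We shall do this without further comment.

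\section{Natural duality and dense subalgebras}\label{sec:dual}

We recall only the definitions we need, and refer to \cite{CD98} for background. Let $\M$ be a finite algebra. A relation on $M$ is \emph{compatible} if it is a subuniverse of a finite power of $\M$, and a partial operation is compatible if its graph is. Total and nullary operations count as partial operations. An \emph{alter ego} $\MT$ is the set $M$ equipped with the discrete topology and with some compatible relations and partial operations. It is of \emph{finite type} if there are finitely many of these. The class $\IScP(\MT)$ consists of the isomorphic copies of closed substructures of non-zero powers of $\MT$. It includes the empty structure if there are no nullary operations. An \emph{embedding} of structures is an isomorphism onto a closed substructure.

For $\A\in\ISP(\M)$, the homomorphisms $\A\to\M$ form a closed substructure $\D(\A)$ of $\MT^A$. For $\X\in\IScP(\MT)$, the continuous structure-preserving maps $\X\to\MT$ form a subalgebra $\E(\X)$ of $\M^X$. Evaluation gives embeddings $e_\A\colon\A\to\E\D(\A)$ and $\varepsilon_\X\colon\X\to\D\E(\X)$. The alter ego \emph{dualises} $\M$ if each $e_\A$ is surjective, and \emph{fully dualises} $\M$ if each $\varepsilon_\X$ is surjective as well. It \emph{strongly dualises} $\M$ if, in addition, it is injective in $\IScP(\MT)$ with respect to embeddings. The algebra $\M$ is (fully, strongly) \emph{dualisable} if some alter ego (fully, strongly) dualises it.

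We now express these notions in terms of homomorphisms alone. For $1\leq k\leq\omega$, let $\MT_k$ be the alter ego carrying all compatible relations and partial operations of arity at most $k$. It is of finite type when $k$ is finite. We read $\omega\pm1$ as $\omega$. The letter $Y$ will always denote a finite set.

Let $\A\in\ISP(\M)$. For $Y\subseteq\D(\A)$, let $\A_Y$ be the image of the natural map $\A\to\M^Y$, and let $[Y]$ be the set of members of $\D(\A)$ which factor through $\A\to\A_Y$. If $Y=\{y_1,\dots,y_n\}$, then $[Y]$ consists of the values at $(y_1,\dots,y_n)$ of the compatible $n$-ary partial operations. Now let $X\subseteq\D(\A)$.
\begin{itemize}
\item A map $\alpha\colon X\to M$ is \emph{$k$-locally in} $U\subseteq A$ if for each $Y\subseteq X$ with $|Y|\leq k$ some $u\in U$ \emph{interpolates} $\alpha$ on $Y$, that is, $\alpha(y)=y(u)$ for $y\in Y$. It is an \emph{evaluation} if one element of $A$ interpolates it on all of $X$.
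\item $X$ is \emph{separating} if its members separate the points of $A$.
\item $X$ is \emph{$k$-saturated} if $[Y]\subseteq X$ whenever $Y\subseteq X$ and $|Y|\leq k$.
\item A $k$-saturated set $X$ is \emph{$k$-complete} if every continuous map $X\to M$ which is an evaluation on each of these sets $[Y]$ is an evaluation on $X$.
\end{itemize}
We consider three conditions on $\M$. Each is required to hold for all $\A\in\ISP(\M)$.
\begin{description}
\item[\Ev{k}] Every continuous map $\D(\A)\to M$ which is $k$-locally in $A$ is an evaluation.
\item[\Fu{k}] No proper subset of $\D(\A)$ is closed, separating, $k$-saturated and $k$-complete.
\item[\St] No proper subset of $\D(\A)$ is closed, separating and $\omega$-saturated.
\end{description}
When $\M=\PP(\N)$, a map into $M$ is a tuple of maps into the sorts of $\N$, and these can be interpolated independently. So in \Ev{k}, and in the definition of $k$-completeness, it is equivalent to consider maps into one sort at a time.

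Part (a) of the next lemma is standard; compare \cite[10.5.1]{CD98}.

\begin{lem}\label{lem:criteria}
Let $\M$ be a finite algebra.
\begin{enumerate}
\item[(a)] $\M$ is dualisable if and only if \Ev{\omega} holds. It is dualised by an alter ego of finite type if and only if \Ev{k} holds for some finite $k$.
\item[(b)] If \Ev{k} and \Fu{k} hold, then $\MT_k$ fully dualises $\M$.
\end{enumerate}
\end{lem}

\begin{proof}
A map on $\D(\A)$ which preserves the relation $A_Y$ can be interpolated on $Y$. Hence \Ev{k} implies that $\MT_k$ dualises $\M$. Conversely, a map which is $k$-locally in $A$ preserves all compatible relations of arity at most $k$, graphs of partial operations included. This proves (a).

For (b), take $\X\in\IScP(\MT_k)$ and put $\A=\E(\X)$. Use $\varepsilon_\X$ to identify $\X$ with a closed substructure of $\D(\A)$. Then $X$ is separating and $k$-saturated. A continuous map $X\to M$ which is an evaluation on each $[Y]$ with $|Y|\leq k$ preserves the relations and partial operations of $\MT_k$, and so belongs to $A$. Thus $X$ is $k$-complete, and $X=\D(\A)$ by \Fu{k}.
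\end{proof}

Call a subalgebra $\A$ of $\B\in\ISP(\M)$ \emph{dense} if $A$ and $B$ have the same image in $M^Y$ for every finite $Y\subseteq\D(\B)$. The equivalence of (1) and (3) below is a version of the usual description of strong dualities by hom-closed sets \cite[Chapter~3]{CD98}. Condition (2) locates the gap between full and strong dualisability.

\begin{thm}[Density Theorem]\label{thm:density}
For a finite algebra $\M$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\M$ is strongly dualisable;
\item[(2)] $\M$ is fully dualisable and no member of $\ISP(\M)$ has a proper dense subalgebra;
\item[(3)] $\M$ satisfies \Ev{\omega} and \St.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $\MT$ strongly dualises $\M$ and that $\A$ is dense in $\B$. By density, a tuple from $\D(\B)$ lies in a compatible relation if and only if the tuple of its restrictions to $A$ does. This applies to equality, to the relations of $\MT$, and to the domains and graphs of its partial operations. So restriction is an embedding $\D(\B)\to\D(\A)$. Let $b\in B$. By injectivity $e_\B(b)$ extends to a morphism on $\D(\A)$, and this is $e_\A(a)$ for some $a\in A$. Then $x(a)=x(b)$ for all $x\in\D(\B)$, whence $b=a$. Thus (1) implies (2).

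Assume (2) and let $\MT$ fully dualise $\M$. Lemma~\ref{lem:criteria} gives \Ev{\omega}. A closed, separating, $\omega$-saturated subset $X$ of $\D(\A)$ forms a closed substructure $\X$, and evaluation identifies $\A$ with a subalgebra of $\B=\E(\X)$. By fullness, the members of $\D(\B)$ are the evaluations at points of $X$. For $Y\subseteq X$, the set $[Y]$ forms a substructure of $\X$ isomorphic to $\D(\A_Y)$. Since $\MT$ dualises $\M$, each $b\in B$ agrees on $[Y]$ with an element of $A$. So $\A$ is dense in $\B$. Therefore $\A=\B$ and $X=\D(\A)$. This proves (3).

Assume (3). By Lemma~\ref{lem:criteria}, $\MT_\omega$ fully dualises $\M$. For injectivity it is therefore enough to consider a closed substructure $\X$ of some $\D(\B)$. Let $\A$ be the image of $\B$ in $\M^X$, and regard $\D(\A)$ as a substructure of $\D(\B)$. Then $X$ is a closed, separating, $\omega$-saturated subset of $\D(\A)$, so $X=\D(\A)$. Any morphism $\X\to\MT_\omega$ is thus evaluation at some $a\in A$. Evaluation at a preimage of $a$ in $B$ extends it to $\D(\B)$.
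\end{proof}

We shall verify \Ev{k} several times by the following device. We state it for a many-sorted algebra $\N$; it applies equally when there is just one sort. Power sets carry the product topology.

\begin{lem}[Isolation Lemma]\label{lem:iso}
Let $(U_i)_{i\in J}$ be pairwise disjoint subsets of a sort $A_j$ of $\A$, and let $K\subseteq N_j$. Let $T\mapsto x_T$ be a continuous map from the power set of $J$ to $\D(\A)$ such that
\[
\{\,u\in A_j\mid x_T(u)\in K\,\}=\textstyle\bigcup_{i\in T}U_i\qquad(T\subseteq J).
\]
Assume that $\alpha\colon\D(\A)\to N_j$ is continuous and $k$-locally in $A_j$, where $k\geq3$, and that $\alpha(x_J)\in K$. Then there is $i\in J$ such that $\alpha(x_{\{i\}})\in K$, and $\alpha$ is $(k-1)$-locally in $U_i$. In particular, if the sets $U_i$ are singletons then $\alpha$ is an evaluation.
\end{lem}

\begin{proof}
By continuity there is a finite $T$ with $\alpha(x_T)\in K$. Choose it minimal. Interpolation at $x_T$ shows that $T\ne\emptyset$. If $T$ were the union of two proper subsets $T'$ and $T''$, then interpolation at $x_T$, $x_{T'}$ and $x_{T''}$ would contradict minimality. So $T=\{i\}$ for some $i$. Any element which interpolates $\alpha$ on a set $Y\cup\{x_{\{i\}}\}$ lies in $U_i$.
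\end{proof}

\section{A full duality where no strong duality exists}\label{sec:full}

The Density Theorem tells us what to look for. We need an element which is a limit of others, and which is detected by an equation so that its presence rules out certain homomorphisms. When the element is absent, those homomorphisms must stop the limit from being continuous, for otherwise dualisability would fail.

Our base algebra $\N$ has three sorts:
\[
S=\{0,1\},\qquad V=\{0,1\},\qquad W=\{0,1\}^3\,\dot\cup\,\{\infty,o,s,v\}.
\]
Its operations are $f,g\colon S\times V\times V\to W$, $\sigma\colon S\to W$ and $\tau\colon V\to W$, given by
\begin{gather*}
f(a,c,d)=(a,c,d),\qquad
g(a,c,d)=\begin{cases}(a,c,d)&\text{if }c\wedge d\leq a,\\ \infty&\text{if }(a,c,d)=(0,1,1),\end{cases}\\
\sigma(0)=\tau(0)=o,\qquad\sigma(1)=s,\qquad\tau(1)=v.
\end{gather*}
All four are injective. Throughout this section $\M=\PP(\N)$, so that $|M|=2\cdot2\cdot12=48$.

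Since $f$ and $\sigma$ have disjoint ranges, $\M$ has no one-element subalgebra. The trivial algebra thus has empty dual, and the conditions of Section~\ref{sec:dual} hold for it. So we consider only algebras $\A=(A_S,A_V,A_W)\leq\N^I$ with $I\neq\emptyset$. Put
\[
R^\A=\{\,(a,c,d)\in A_S\times A_V\times A_V\mid f(a,c,d)=g(a,c,d)\,\}.
\]
This is the set of triples satisfying $c\wedge d\leq a$ pointwise. Call $\A$ \emph{anchored} if $\sigma(a)=\tau(c)$ for some $a\in A_S$ and $c\in A_V$. This happens exactly when both $A_S$ and $A_V$ contain the zero tuple. In that case $a$ and $c$ are these zero tuples, and we denote them by $0_S$ and $0_V$. An element of $A_W$ is \emph{tied} if it is a value of one of the four operations of $\A$, and \emph{loose} otherwise.

A pair $(U,C)$, where $U\subseteq A_S$ and $C\subseteq A_V$, is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $a\in U$ whenever $(a,c,d)\in R^\A$ and $c,d\in C$;
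\item[(A2)] $0_S\notin U$ and $0_V\notin C$, in case $\A$ is anchored.
\end{enumerate}
For $x\in\D(\A)$, let $U_x\subseteq A_S$ and $C_x\subseteq A_V$ be the sets on which $x$ takes the value $1$, and let $\lambda_x$ be the restriction of $x$ to the loose elements. Write $\bar x=(U_x,C_x)$ and, for $X\subseteq\D(\A)$, write $\bar X=\{\,\bar x\mid x\in X\,\}$.

\begin{lem}\label{lem:homs}
The map $x\mapsto(U_x,C_x,\lambda_x)$ is a homeomorphism from $\D(\A)$ onto the space of triples $(U,C,\lambda)$ in which $(U,C)$ is admissible and $\lambda$ is an arbitrary map from the loose elements to $W$.
\end{lem}

\begin{proof}
The four operations of $\A$ are injective. The only coincidences between values of different operations are $f(t)=g(t)$ for $t\in R^\A$ and, if $\A$ is anchored, $\sigma(0_S)=\tau(0_V)$. Maps $A_S\to S$ and $A_V\to V$ extend to the tied elements, so as to preserve the operations, exactly when they respect these coincidences. That is what (A1) and (A2) say, and the extension is then unique. There is no constraint on the loose elements. So the map is a continuous bijection between compact Hausdorff spaces.
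\end{proof}

We identify homomorphisms with their triples. Part (b) of the next lemma is stated in a form which will serve for fullness as well as for duality.

\begin{lem}\label{lem:tied}
\leavevmode
\begin{enumerate}
\item[(a)] A continuous map from $\D(\A)$ to $S$ or to $V$ which is $3$-locally in the corresponding sort of $\A$ is an evaluation.
\item[(b)] Let $X\subseteq\D(\A)$ be closed, and assume that $\bar X$ contains every admissible pair. A continuous map $\alpha\colon X\to W$ which is $12$-locally in the set of tied elements is evaluation at a tied element.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider first $\alpha\colon\D(\A)\to S$. Let $J=A_S\setminus\{0_S\}$ if $\A$ is anchored and $J=A_S$ otherwise. Fix $\lambda$ and put $x_T=(T,\emptyset,\lambda)$ for $T\subseteq J$. If $\alpha(x_J)=1$, the Isolation Lemma shows that $\alpha$ is an evaluation. If $\alpha(x_J)=0$, then $\A$ is anchored and only $0_S$ interpolates $\alpha$ at $x_J$. Hence $\alpha$ is evaluation at $0_S$.

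Now consider $\alpha\colon\D(\A)\to V$. If $\alpha(U,C,\lambda)=1$ for some triple, apply the Isolation Lemma to $x_T=(U,T,\lambda)$, for $T\subseteq C$. Otherwise $\alpha$ is constantly $0$. Then no homomorphism sends all of $A_V$ to $1$, so $(A_S,A_V)$ is not admissible. Thus $\A$ is anchored and $\alpha$ is evaluation at $0_V$.

(b) The map $\alpha$ is $3$-locally in the range of a single operation $t\in\{f,g,\sigma,\tau\}$. For otherwise each operation would fail on some set of at most three points, and no tied element would interpolate $\alpha$ on the union of these four sets. As $t$ is injective, $\alpha=t(\alpha_1,\dots,\alpha_n)$ for unique maps $\alpha_i$ from $X$ to $S$ or $V$. These are continuous and $3$-locally in $A_S$ or $A_V$. In particular $\alpha_i(x)$ depends only on $\bar x$.

The map $x\mapsto\bar x$ from $X$ onto the space of admissible pairs is a quotient map, by compactness. So $\alpha_i(x)=\beta_i(\bar x)$ with $\beta_i$ continuous. The same formula extends $\alpha_i$ to a continuous map on $\D(\A)$, which is still $3$-locally in $A_S$ or $A_V$. By (a), it is evaluation at some $a_i$. Hence $\alpha$ is evaluation at $t(a_1,\dots,a_n)$.
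\end{proof}

\begin{prop}\label{prop:ev}
$\M$ satisfies \Ev{13}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tied}(a), we need only treat a continuous map $\alpha\colon\D(\A)\to W$ which is $13$-locally in $A_W$. Let $J$ be the set of loose elements. For $T\subseteq J$ put $x_T=(\emptyset,\emptyset,\lambda_T)$, where $\lambda_T$ takes the value $\infty$ on $T$ and $o$ elsewhere. Then $x_T$ sends each tied element to $(0,0,0)$ or $o$. If $\alpha(x_J)=\infty$, the Isolation Lemma applies. If not, any element interpolating $\alpha$ at $x_J$ is tied. Then $\alpha$ is $12$-locally in the set of tied elements, and Lemma~\ref{lem:tied}(b) applies.
\end{proof}

We now work towards fullness. We shall use the fact that a topologically closed family of sets, or of pairs of sets, which is closed under binary intersections is closed under arbitrary non-empty intersections. The same holds for unions.

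\begin{lem}\label{lem:pairs}
Let $X\subseteq\D(\A)$ be closed, separating, $14$-saturated and $14$-complete. Then $\bar X$ contains every admissible pair.
\end{lem}

\begin{proof}
Since $X$ is separating it is non-empty, and we may regard $\A$ as a subalgebra of $\N^X$. By compactness, $\bar X$ is closed.

Let $Y=\{y_1,\dots,y_n\}\subseteq X$, where $1\leq n\leq14$ and repetitions are allowed, and write $\bar y_i=(U_i,C_i)$. By Lemma~\ref{lem:homs} and saturation, the preimage in $\A$ of any admissible pair for $\A_Y$ belongs to $\bar X$. Hence $\bar X$ contains the following pairs:
\begin{enumerate}
\item[(i)] $(U_1\cap U_2,\ C_1\cap C_2)$;
\item[(ii)] $(U_1\setminus U_2,\ \emptyset)$;
\item[(iii)] $(U_1\cup U_2,\ C_1)$;
\item[(iv)] $(U_1,\ C_1\cap C)$, for any Boolean combination $C$ of $C_2$ and $C_3$;
\item[(v)] $\bigl(U_1\cup U_2\cup U_3,\ (C_1\cap C_2)\cup(C_1\cap C_3)\cup(C_2\cap C_3)\bigr)$;
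\item[(vi)] provided $\A_Y$ is not anchored, $(U,\emptyset)$ and $(A_S,C)$, for any Boolean combinations $U$ of the $U_i$ and $C$ of the $C_i$.
\end{enumerate}
Indeed, (A1) for $\A_Y$ follows from the pointwise description of $R^{\A_Y}$; in (v) we use the fact that any two $2$-element subsets of $\{1,2,3\}$ meet. Condition (A2) holds in (i)--(v) because the zero tuples are excluded, and it is vacuous in (vi).

\emph{Case 1: some $y\in X$ has $U_y=A_S$.} Then $\A_Y$ is not anchored whenever $y\in Y$. By (vi), the closed families $\{\,U\mid(U,\emptyset)\in\bar X\,\}$ and $\{\,C\mid(A_S,C)\in\bar X\,\}$ are Boolean algebras of sets containing every $U_x$ and every $C_x$, respectively. They separate points, so they are the full power sets of $A_S$ and $A_V$.

\emph{Case 2: there is no such $y$.} By (iii), the union of the sets $U_x$, for $x\in X$, is itself one of these sets. So it is not $A_S$, which means that $A_S$ contains the zero tuple. By (vi), $\A_Y$ is anchored for every $Y$ as above. So some $c\in A_V$ vanishes on $Y$, and by (A2) for $\A_Y$ it vanishes on $[Y]$. Completeness now shows that $A_V$ contains the zero tuple too. Thus $\A$ is anchored. The closed family $\{\,U\mid(U,\emptyset)\in\bar X\,\}$ contains every $U_x$, by (iv), and is closed under intersection, difference and union, by (i)--(iii). As $X$ is separating, this family contains every subset of $A_S\setminus\{0_S\}$.

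Now let $(U,C)$ be admissible. If $U=A_S$, then $\A$ is not anchored, so we are in Case~1 and $(U,C)\in\bar X$. Assume that $U\neq A_S$. In either case we know that $(U,\emptyset)\in\bar X$.

Let $c,d\in C$, not necessarily distinct. For each $a\in A_S\setminus U$ we have $(a,c,d)\notin R^\A$, so some $x\in X$ has $c,d\in C_x$ and $a\notin U_x$. Intersecting by means of (i), we obtain $(U',C')\in\bar X$ with $U'\subseteq U$ and $c,d\in C'$. By (iii), $(U,C')\in\bar X$. For each $b\in C'\setminus\{c,d\}$ choose $y_2,y_3\in X$ separating $b$ from $c$ and from $d$, respectively. Some Boolean combination of $C_2$ and $C_3$ contains $c$ and $d$ but not $b$. So (iv) and (i) give $(U,\{c,d\})\in\bar X$.

Finally let $F\subseteq C$ be finite with $|F|\geq3$. If $C_1$, $C_2$, $C_3$ are obtained from $F$ by deleting three different elements, one from each, then the second component in (v) is $F$. By induction, $(U,F)\in\bar X$ for all finite $F\subseteq C$. Since $\bar X$ is closed, $(U,C)\in\bar X$.
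\end{proof}

\begin{prop}\label{prop:full}
$\M$ satisfies \Fu{14}.
\end{prop}

\begin{proof}
Let $X$ be as in Lemma~\ref{lem:pairs}. Since $X$ is closed, Lemmas~\ref{lem:homs} and~\ref{lem:pairs} reduce our task to showing that the value of a member of $X$ at one loose element can be changed at will without leaving $X$. So fix $x\in X$, a loose element $w$, and $r\in W\setminus\{x(w)\}$.

There is a set $Y\subseteq X$ with $|Y|\leq12$ on which no tied element agrees with $w$. Otherwise, by Lemmas~\ref{lem:pairs} and~\ref{lem:tied}(b), some tied element would agree with $w$ on the whole separating set $X$.

For a set $T$ of loose elements, let $x^T\in\D(\A)$ be obtained from $x$ by changing its values on $T$ to $r$. Let $\mathcal F$ be the family of those $T$ for which $w\in T$, the map $x$ is constant on $T$, and $x^T\in X$. This family is closed. For $y\in X$, let $T_y$ be the set of elements of $A_W$ which agree with $w$ on $Y\cup\{x,y\}$. These elements are loose, and $x^{T_y}\in[Y\cup\{x,y\}]$. So $T_y\in\mathcal F$, by $14$-saturation.

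If $T,T'\in\mathcal F$, then $T\cap T'$ is the set on which both $x^T$ and $x^{T'}$ differ from $x$. Hence $x^{T\cap T'}\in[\{x,x^T,x^{T'}\}]$, and $T\cap T'\in\mathcal F$. It follows that $\mathcal F$ contains $\bigcap_{y\in X}T_y=\{w\}$, as required.
\end{proof}

We can now answer the first of our two questions.

\begin{thm}[Full Dualisability without Strong Dualisability]\label{thm:full}
The $48$-element algebra $\M=\PP(\N)$ is fully dualised by the alter ego $\MT_{14}$, which is of finite type. No alter ego strongly dualises $\M$.
\end{thm}

\begin{proof}
Since \Ev{13} implies \Ev{14}, the first assertion follows from Propositions~\ref{prop:ev} and~\ref{prop:full} and Lemma~\ref{lem:criteria}(b).

For the second we exhibit a proper dense subalgebra. For $n\in\mathbb N$, let $c_n\in V^{\mathbb N}$ be the characteristic function of $\{n\}$. Let $\B\leq\N^{\mathbb N}$ be generated by the zero tuples $0_S$ and $0_V$ and all the $c_n$. Let $\A\leq\B$ be generated by the same elements with $0_V$ left out. No operation takes values in the sort $V$, so $\A\neq\B$.

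The algebra $\B$ is anchored, and $(0_S,c_m,c_n)\in R^\B$ for $m\neq n$. By Lemma~\ref{lem:homs}, each $x\in\D(\B)$ sends $0_V$ to $0$ and sends at most one $c_n$ to $1$. So on any finite $Y\subseteq\D(\B)$ some $c_n$ agrees with $0_V$. Hence $\A$ and $\B$ have the same image in $\N^Y$. Thus $\PP(\A)$ is a proper dense subalgebra of $\PP(\B)$, and Theorem~\ref{thm:density} applies.
\end{proof}

The failure cannot be repaired by a change of generator. Density just says that the two algebras have the same image under each homomorphism into a finite member of the quasivariety. So no finite generator of $\ISP(\M)$ is strongly dualisable. Nor is the failure visible on finite structures. By \cite[4.6 and 5.3]{DPWlat}, the alter ego $\MT_\omega$ of a fully dualisable algebra yields a full duality which is strong at the finite level. Theorem~\ref{thm:full} shows that such a duality need not be strong.

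The use of disjoint elements converging to a missing zero is familiar from non-dualisability proofs, beginning with that for implication algebras in \cite{DW}. Here the sort $S$ renders the missing zero harmless. Once $0_V$ is removed, $0_S$ may be sent to $1$, and the elements $c_n$ may then be given arbitrary values. We have not tried to minimise the numbers $48$ and $14$.

\section{Automatic algebras of finite groups}\label{sec:auto}

Let $\Gamma$ be a group and let $\Delta\subseteq\Gamma$. The automatic algebra $\Au(\Gamma,\Delta)$ is the groupoid whose universe is the disjoint union of the set $\Gamma$ of \emph{states}, a set $\{\,\ell_h\mid h\in\Delta\,\}$ of \emph{letters}, and $\{0\}$. Its multiplication is given by $g\cdot\ell_h=gh$, with all other products equal to $0$. Products are bracketed from the left. For a word $w=v_1\dots v_n$ we write $uw$ for $uv_1\dots v_n$, and $w^m$ denotes $w$ repeated $m$ times. From now on $G$ is a finite group of exponent $e$, and $\Au(G)=\Au(G,G)$.

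A finite algebra is \emph{inherently non-finitely based} if it lies in no finitely based locally finite variety. To establish this it is enough to find, for each $n$, an infinite finitely generated algebra which satisfies all its identities in at most $n$ variables. Automatic algebras with this property have been known since \cite{KW}; the new point will be that ours are dualisable. We deal with identities first. The next proof uses the classical device, as in \cite{NN}, of spacing out generators in the base of a wreath product.

\begin{lem}\label{lem:group}
Assume that $G$ is not nilpotent and let $n\geq1$. There is an infinite group $\Gamma$, generated by a finite set $\Delta$ of elements of finite order, such that any $n$ elements of $\Delta$ generate a group in the variety $\mathbb V(G)$.
\end{lem}

\begin{proof}
Let $H$ be a non-nilpotent section of $G$ of least order. By Schmidt's description of the minimal non-nilpotent groups, $H\cong\mathbb F_p(\zeta)\rtimes\langle\zeta\rangle$, where $\zeta$ is a root of unity of prime order $q\ne p$, acting by multiplication. Let $K$ be any finite elementary abelian $q$-group. Then $\mathbb F_p[K]$ is a direct sum of simple modules, and $K$ acts on each of them either trivially or through a quotient of order $q$. So $\mathbb Z_p\wr K$ embeds into a product of copies of $K$, $\mathbb Z_p$ and $H$, and hence belongs to $\mathbb V(G)$.

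Now take $K=\mathbb Z_q^n$, written multiplicatively, with basis $z_1,\dots,z_n$, and put $z=z_1\cdots z_n$. Let $F$ be the free product of two groups $\langle a\rangle$ and $\langle b\rangle$ of order $p$. Define $\delta\in F^K$ by $\delta(1)=a$, $\delta(z)=b$ and $\delta(u)=1$ otherwise. Let $\Gamma\leq F\wr K$ be generated by $\Delta=\{\delta,z_1,\dots,z_n\}$. The group $\Gamma\cap F^K$ projects onto $F$ at the coordinate $1$, so $\Gamma$ is infinite.

Any $n$ elements of $\Delta$ lie in $K$ or in a subgroup $\langle\delta,K_0\rangle$, where $K_0$ is generated by all but one of the $z_i$. Since $z\notin K_0$, the conjugates of $\delta$ by the elements of $K_0$ have pairwise disjoint supports. They have order $p$, so $\langle\delta,K_0\rangle\cong\mathbb Z_p\wr K_0\in\mathbb V(G)$.
\end{proof}

\begin{prop}\label{prop:infb}
If $G$ is not nilpotent, then $\Au(G)$ is inherently non-finitely based.
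\end{prop}

\begin{proof}
Call a term \emph{null} unless it has the form $xy_1\dots y_m$, where $m\geq0$ and $x\notin\{y_1,\dots,y_m\}$. Null terms are constantly $0$ in every $\Au(\Gamma,\Delta)$. A non-null term with $m\geq1$ is non-zero exactly when $x$ is a state and the $y_i$ are letters. So a non-trivial identity of $\Au(G)$ either equates two null terms or has the form $xw\approx xw'$, where the words $w$ and $w'$ contain the same variables and $w\approx w'$ is a law of $G$.

Take $\Gamma$ and $\Delta$ as in Lemma~\ref{lem:group}. Each such identity in at most $n$ variables holds in $\Au(\Gamma,\Delta)$. This algebra is infinite, and it is generated by the state $1$ and its finitely many letters.
\end{proof}

The following observation is the point at which a duality for $G$ enters, both here and in Section~\ref{sec:act}.

\begin{lem}\label{lem:orbit}
Assume that $G$ satisfies \Ev{k}, where $k\geq2$. Let $H\in\ISP(G)$ and let $x\mapsto\phi_x$ be a continuous map from a compact Hausdorff space $Z$ onto $\Hom(H,G)$. Let $\gamma\colon Z\to G$ be continuous. Assume that for each $Y\subseteq Z$ with $|Y|\leq k$ there is $h\in H$ such that $\gamma(x)=\phi_x(h)$ for all $x\in Y$. Then there is $h\in H$ such that $\gamma(x)=\phi_x(h)$ for all $x\in Z$.
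\end{lem}

\begin{proof}
As $k\geq2$, we can write $\gamma(x)=\beta(\phi_x)$. The map $\beta$ is $k$-locally in $H$, and it is continuous because $x\mapsto\phi_x$ is a quotient map. So it is an evaluation.
\end{proof}

For abelian groups the next theorem is contained in \cite{BDPW}.

\begin{thm}[Duality Transfer Theorem for Automatic Algebras]\label{thm:transfer}
For a finite group $G$, the algebra $\Au(G)$ is dualisable if and only if $G$ is. If $G$ is dualised by an alter ego of finite type, then so is $\Au(G)$.
\end{thm}

\begin{proof}
Put $\M=\Au(G)$. Assume that $G$ satisfies \Ev{k}, where $2\leq k\leq\omega$. We show that $\M$ satisfies \Ev{k+1}. Let $\A\leq\M^I$, and let $\alpha\colon\D(\A)\to M$ be continuous and $(k+1)$-locally in $A$. For $u\in A$, let $\st(u)$ and $\lett(u)$ be the sets of coordinates at which $u$ is a state and a letter, respectively. A \emph{product} is an element $uv$ with $u,v\in A$. It is zero outside $\st(uv)=\st(u)\cap\lett(v)$.

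\emph{Step 1: reduction to products.} Let $J$ be the set of non-products. For $T\subseteq J$, the map $x_T$ which sends $T$ to $\ell_1$ and everything else to $0$ is a homomorphism. If $\alpha(x_J)=\ell_1$, then $\alpha$ is an evaluation by the Isolation Lemma. So assume that $\alpha(x_J)=0$. Then $\alpha$ is $k$-locally in the set of products. In particular, none of its values is a letter. We may also assume that $\alpha$ is not constantly $0$, since $A$ contains the zero tuple.

\emph{Step 2: the homomorphisms attached to a product.} Let $p$ be a non-zero product, and put
\[
\Lambda_p=\{\,v\in A\mid\st(p)\subseteq\lett(v)\,\}.
\]
Identifying $\ell_h$ with $h$, each $v\in\Lambda_p$ restricts to an element $\tilde v$ of $G^{\st(p)}$. Let $H_p$ be the group these elements generate. It has finite exponent, so they generate it as a monoid. For $h\in H_p$, let $ph$ be the tuple given by pointwise multiplication on $\st(p)$ and by $0$ elsewhere. Define
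\begin{align*}
O_p&=\{\,pw\mid w\text{ is a word over }\Lambda_p\,\}=\{\,ph\mid h\in H_p\,\},\\
U_p&=\{\,u\in A\mid uw\in O_p\text{ for some word }w\text{ over }\Lambda_p\,\},
\end{align*}
where the empty word is allowed. Let $u\in U_p$, with $uw\in O_p$. Then $u'=uw^e$ lies in $O_p$ and agrees with $u$ on $\st(p)$. So $u'=ph_u$ for a unique $h_u\in H_p$, which depends only on $u$.

We claim that
\begin{equation}\label{eq:U}
uv\in U_p\iff u\in U_p\text{ and }v\in\Lambda_p.
\end{equation}
If $uvw\in O_p$, then $\st(p)\subseteq\lett(v)$, so $v\in\Lambda_p$ and $u\in U_p$. Conversely, let $uw\in O_p$ and $v\in\Lambda_p$. Then $\st(uvw)=\st(uw)\cap\lett(v)=\st(p)$, and so $uvw=u'vw\in O_p$. This proves the claim.

The set $\Lambda_p$ is disjoint from $U_p$ and contains no products. Hence, by \eqref{eq:U}, each $\phi\in\Hom(H_p,G)$ gives a homomorphism $x_{p,\phi}\colon\A\to\M$, which sends $u\in U_p$ to the state $\phi(h_u)$, sends $v\in\Lambda_p$ to $\ell_{\phi(\tilde v)}$, and sends everything else to $0$. We write $x_p$ for this map when $\phi$ is trivial.

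In the other direction, let $x\in\D(\A)$ satisfy $x(p)\ne0$. For $v\in\Lambda_p$ we have $pv^e=p$, so $x(v)$ is a letter. It follows that $x(ph)=x(p)\phi_x(h)$ for a homomorphism $\phi_x\colon H_p\to G$. The assignment $x\mapsto\phi_x$ is continuous on the clopen set $Z_p=\{\,x\mid x(p)\neq0\,\}$. It is onto $\Hom(H_p,G)$, because it sends $x_{p,\phi}$ to $\phi$.

\emph{Step 3: choosing the product.} We find a non-zero product $p$ such that
\begin{equation}\label{eq:p}
\alpha(x_p)\neq0\quad\text{and}\quad\alpha\text{ vanishes outside }Z_p.
\end{equation}
Let $D_1$ be the closed set of homomorphisms from $\A$ into the subalgebra $\{1,\ell_1,0\}$. We identify such a homomorphism with the pair $(U,\Lambda)$ of preimages of $1$ and $\ell_1$. The pairs which occur are those for which $U\cap\Lambda=\emptyset$, the set $\Lambda$ contains no products, and \eqref{eq:U} holds with $U$ and $\Lambda$ in place of $U_p$ and $\Lambda_p$. So $D_1$ is closed under componentwise intersection.

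Let $\kappa$ be the endomorphism of $\M$ which sends all states to $1$ and all letters to $\ell_1$. Interpolation at two points gives $\alpha(\kappa\circ x)=\kappa(\alpha(x))$. Hence $\mathcal F=\{\,x\in D_1\mid\alpha(x)=1\,\}$ is non-empty. It is clopen in $D_1$, and interpolation at three points shows that it is closed under intersection. So it has a least member $y=(U,\Lambda)$. By Step~1, $U$ contains a product $p_0$.

Call $uw$ a \emph{descendant} of $u\in U$ if $w$ is a word over $\Lambda$. Any two descendants $uw_1$ and $uw_2$ have the common descendant $uw_1^ew_2^e=uw_2^ew_1^e$. So having a common descendant is an equivalence relation on $U$, and each finite subset of a class has a common descendant. If $U'$ is a union of classes, then $(U',\Lambda)\in D_1$. By the Isolation Lemma, $(U',\Lambda)\in\mathcal F$ for a single class $U'$. Since $y$ is least, $U$ is a single class.

If $p\in U$ is a product, then $\Lambda_p\subseteq\Lambda$, because $pv^e=p$ for $v\in\Lambda_p$. Consequently $U_p\subseteq U$. Now let $F$ be a finite subset of $U\cup\Lambda$. Take a common descendant of $p_0$ and the members of $F\cap U$, and multiply it by all the members of $F\cap\Lambda$. The result is a product $p\in U$. Whenever $p=uw$, every term of the word $w$ lies in $\Lambda_p$. So $F\cap U\subseteq U_p$ and $F\cap\Lambda\subseteq\Lambda_p$. This shows that $y$ is a limit of homomorphisms $x_p=(U_p,\Lambda_p)$ with $p\in U$.

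Since $\mathcal F$ is open in $D_1$, it contains one of these $x_p$. Moreover, if $\alpha(x)\neq0$ then $\kappa\circ x\in\mathcal F$, so $x$ is non-zero on all of $U$, and in particular at $p$. This proves \eqref{eq:p}.

\emph{Step 4: interpolation in $O_p$.} Let $Y\subseteq\D(\A)$ with $|Y|\leq k$, and let $u$ interpolate $\alpha$ on $Y\cup\{x_p\}$. By \eqref{eq:p} and Step~1, $u\in U_p$. Consider $u'=uw^e\in O_p$, as in Step~2. If $x\in Y\cap Z_p$, then $x$ sends $\Lambda_p$ to letters and $x(u)$ is not a letter, so $x(u')=x(u)=\alpha(x)$. If $x\in Y\setminus Z_p$, then $x(u')=0=\alpha(x)$. Hence $\alpha$ is $k$-locally in $O_p$.

Now apply Lemma~\ref{lem:orbit} to $\gamma(x)=x(p)^{-1}\alpha(x)$ on $Z_p$. We obtain $h\in H_p$ with $\alpha(x)=x(ph)$ on $Z_p$. Both sides vanish outside $Z_p$, so $\alpha$ is an evaluation. In view of Lemma~\ref{lem:criteria}(a), this proves all but the `only if' assertion.

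Assume finally that $\M$ is dualisable. Let $H\leq G^I$ with $I\ne\emptyset$, and let $\beta\colon\Hom(H,G)\to G$ be continuous and $\omega$-locally in $H$. Take $\A=\Au(H)\leq\M^I$ and let $p$ be its state $1$, so that $H_p=H$. Define $\alpha(x)=x(p)\beta(\phi_x)$ on $Z_p$ and $\alpha(x)=0$ elsewhere. Then $\alpha$ is continuous and $\omega$-locally in $O_p$. So it is evaluation at some element, which must be a state $h\in H$. Hence $\beta$ is evaluation at $h$.
\end{proof}

A finite group is dualisable if and only if all its Sylow subgroups are abelian. Necessity is due to Quackenbush and Szab\'o \cite{QS} and sufficiency to Nickodemus \cite{Nic}; see also \cite{KS}. The case of $S_3$ had been settled earlier in \cite{DQ}. A nilpotent group with abelian Sylow subgroups is abelian. So Proposition~\ref{prop:infb} and Theorem~\ref{thm:transfer} combine to answer our second question.

\begin{thm}[Dualisability without a Finite Basis]\label{thm:auto}
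Let $G$ be a finite non-abelian group whose Sylow subgroups are abelian. Then $\Au(G)$ is dualisable and inherently non-finitely based. In particular this is true of the $13$-element groupoid $\Au(S_3)$.
\end{thm}

The two properties can coexist because the letters cannot be multiplied together. An identity in $n$ variables therefore sees only $n$ generators of the group acting on the states, whereas a homomorphism sees the whole group.

\section{Strong dualities for group actions}\label{sec:act}

To obtain a strong duality we place states and letters in different sorts. For a group $\Gamma$ and a non-empty set $\Delta\subseteq\Gamma$, let $\Act(\Gamma,\Delta)$ have sorts $Q=\Gamma\,\dot\cup\,\{0\}$ and $L=\Delta$. Its operations are the constant $0\in Q$ and the action $Q\times L\to Q$ given by $g\cdot h=gh$ and $0\cdot h=0$. Write $\Act(G)=\Act(G,G)$.

Let $\A=(A_Q,A_L)\leq\Act(G)^I$. For non-zero $p\in A_Q$, let $\st(p)$ be the set of its non-zero coordinates, and let $H_p\leq G^{\st(p)}$ be generated by the restrictions $\tilde v$ of the elements $v\in A_L$. The \emph{orbits} $O_p=\{\,ph\mid h\in H_p\,\}$ partition $A_Q\setminus\{0\}$. A homomorphism $x\in\D(\A)$ either vanishes on $O_p$ or satisfies
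\[
x(ph)=x(p)\phi_x(h)\qquad(h\in H_p),
\]
where $x(p)\in G$ and where $\phi_x\colon H_p\to G$ is a homomorphism with $\phi_x(\tilde v)=x(v)$ for $v\in A_L$. Conversely, a map $A_L\to G$, together with a choice of this kind on each orbit, determines a homomorphism. In particular a homomorphism may be changed to $0$ on any set of orbits, and every member of $\Hom(H_p,G)$ has the form $\phi_x$.

\begin{thm}[Strong Duality Transfer Theorem for Group Actions]\label{thm:act}
If the non-trivial finite group $G$ is strongly dualisable, then so is $\PP(\Act(G))$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:density}, $G$ satisfies \Ev{\omega} and \St, and it suffices to verify the same conditions for $\PP(\Act(G))$.

Let $\alpha$ be a continuous map from $\D(\A)$ to one of the sorts, and assume that it is $\omega$-locally in the corresponding sort of $\A$. For the sort $L$, fix $g\neq1$ in $G$. For $T\subseteq A_L$, let $x_T$ vanish on $A_Q$, send $T$ to $g$, and send $A_L\setminus T$ to $1$. The Isolation Lemma shows that $\alpha$ is an evaluation. For the sort $Q$, we may assume that $\alpha(y)\neq0$ for some $y$. Apply the Isolation Lemma, with $K=G$, to the orbits on which $y$ is non-zero, letting $x_T$ be $y$ changed to $0$ on the orbits outside $T$. We find that $\alpha$ is $\omega$-locally in one orbit $O_p$. Lemma~\ref{lem:orbit}, applied to $x(p)^{-1}\alpha(x)$ on $\{\,x\mid x(p)\neq0\,\}$, shows that $\alpha$ is evaluation at some $ph$. This proves \Ev{\omega}.

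Now let $X\subseteq\D(\A)$ be closed, separating and $\omega$-saturated. We regard $\A$ as a subalgebra of $\Act(G)^X$. Then $\st(p)$ is a clopen subset of $X$, and for $x\in\st(p)$ the map $\phi_x$ is the projection of $H_p$ at $x$. We establish three facts.

(i) \emph{Every homomorphism which vanishes on $A_Q$ belongs to $X$.} Given a finite set $F\subseteq A_L$, choose $Y\subseteq X$ separating its points. Then $[Y]$ contains homomorphisms which vanish on $A_Q$ and take any prescribed values on $F$. As $X$ is closed, (i) follows.

(ii) \emph{For non-zero $p$, the set $\Phi=\{\,\phi_x\mid x\in\st(p)\,\}$ is all of $\Hom(H_p,G)$.} The set $\Phi$ is closed and separating. Let $\phi\in\Hom(H_p,G)$ factor through the projection of $H_p$ to a non-empty set $Y\subseteq\st(p)$. The image of this projection is the group attached to the image of $p$ in $\A_Y$. So $\phi=\phi_x$ for some $x\in[Y]\subseteq X$ with $x(p)\neq0$. Thus $\Phi$ is $\omega$-saturated, and \St{} for $G$ gives (ii).

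(iii) \emph{If $p$ is non-zero and $p'\in A_Q\setminus O_p$, then there is a finite $Y\subseteq X$ on which $p'$ agrees with no member of $O_p$.} Otherwise $\st(p')=\st(p)$ and, by (ii), Lemma~\ref{lem:orbit} applies to $x(p)^{-1}x(p')$ on $\st(p)$. It gives $p'\in O_p$.

Let $z\in\D(\A)$ and let $O_{p_1},\dots,O_{p_m}$ be distinct orbits. By (i), some $y_0\in X$ agrees with $z$ on $A_L$. For each $i$ with $z(p_i)\neq0$, use (ii) to choose $y_i\in\st(p_i)$ which induces the same homomorphism on $H_{p_i}$ as $z$ does. Then $y_i$ also agrees with $z$ on $A_L$. By (iii), these points lie in a finite set $Y\subseteq X$ such that the images of $O_{p_1},\dots,O_{p_m}$ in $\A_Y$ are pairwise disjoint.

Define a homomorphism on $\A_Y$ as follows. On the sort $L$ it is the projection at $y_0$. On the image of $O_{p_i}$, where $z(p_i)\neq0$, it is
\[
u\mapsto z(p_i)\,y_i(p_i)^{-1}\,u(y_i).
\]
On the rest of the sort $Q$ it is $0$. The corresponding member of $[Y]\subseteq X$ agrees with $z$ on $A_L$ and on $O_{p_1}\cup\dots\cup O_{p_m}$. Since $X$ is closed, $z\in X$. This proves \St.
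\end{proof}

Davey and Quackenbush \cite{DQ} proved that the dihedral group of order $2m$ is strongly dualisable when $m$ is odd. This supplies the base for our last result.

\begin{thm}[Strong Dualisability without a Finite Basis]\label{thm:strongINFB}
Let $G$ be the dihedral group of order $2m$, where $m\geq3$ is odd. Then $\PP(\Act(G))$ is strongly dualisable and inherently non-finitely based. For $G=S_3$ this algebra has $42$ elements.
\end{thm}

\begin{proof}
Strong dualisability follows from Theorem~\ref{thm:act}. The group $G$ is not nilpotent, so for each $n$ we may take $\Gamma$ and $\Delta$ as in Lemma~\ref{lem:group}. By Proposition~\ref{prop:prod}(c), an identity of $\PP(\Act(G))$ in $n$ variables amounts to two identities of $\Act(G)$, each with at most $n$ variables of sort $L$. A non-trivial identity of $\Act(G)$ has the form $0w\approx0w'$, or the form $xw\approx xw'$ where $w\approx w'$ is a law of $G$. So both identities hold in $\Act(\Gamma,\Delta)$. Hence $\PP(\Act(\Gamma,\Delta))$ satisfies all the $n$-variable identities of $\PP(\Act(G))$. It is infinite and, by Proposition~\ref{prop:prod}(a), it is generated by the finite set $\{1\}\times\Delta$.
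\end{proof}

As noted in Section~\ref{sec:intro}, neither of the phenomena exhibited in this paper can occur for a finite algebra with a lattice reduct. We do not know whether either can occur for one with a semilattice reduct.

\end{document}
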